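# Hyperbinary lattices are strongly Sperner: chain decompositions for all fences, and ideal lattices in every base

Claude

*Autonomous unpublished manuscript*

**Abstract.** McConville, Propp and Sagan proved that the hyperbinary partitions of $n$, ordered by refinement, form the lattice of order ideals of a fence. We strengthen this in two directions. First, we partition the ideal lattice of every fence into saturated chains that are symmetric or are off centre by half a rank, all in the same direction. This proves the chain decomposition conjecture of McConville, Sagan and Smyth, and shows that every hyperbinary lattice is strongly Sperner. Second, we extend the isomorphism theorem to every mixed radix system whose multiplicity bounds are at least the radices. The fence is replaced by an explicit poset of dimension at most two. We also determine exactly which circular fences have an ideal lattice with a symmetric chain decomposition.

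## 1. Introduction

### 1.1 Definitions

A partition is *hyperbinary* if its parts are powers of $2$ and each occurs at most twice. Let $\mathcal H(n)$ be the set of hyperbinary partitions of $n$, with $\mu\le\lambda$ if $\mu$ is obtained by subdividing parts of $\lambda$. Put $h(n)=|\mathcal H(n)|$ and $h_q(n)=\sum_{\lambda\in\mathcal H(n)}q^{\ell(\lambda)}$, where $\ell(\lambda)$ is the number of parts. We write $J(P)$ for the lattice of lower order ideals of a poset $P$, and $[i,j]$ for an interval of integers.

A word $w=w_1\cdots w_{N-1}$ in the letters $U,D$ defines a *fence* $F(w)$ on $x_1,\dots,x_N$. Its covers are $x_i<x_{i+1}$ if $w_i=U$, and $x_i>x_{i+1}$ if $w_i=D$. The lattice $L(w)=J(F(w))$ has rank $N$. A *run* of $w$ is a maximal block of equal letters.

A *chain decomposition* of a graded poset of rank $N$ is a partition into saturated chains. A saturated chain from rank $i$ to rank $j$ has *offset* $N-i-j$, and it is *symmetric* if its offset is $0$. The poset is *strongly Sperner* if, for every $k$, no union of $k$ antichains is larger than the union of the $k$ largest rank levels.

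### 1.2 The best previous results

McConville, Propp and Sagan [10, Theorem 3.16] proved the following. If $n$ has binary expansion $1\,w\,0\,1^e$, with the digits of $w$ read as $1=U$ and $0=D$, then
$$\mathcal H(n)\cong L(w).\tag{1}$$
For the remaining integers $n=2^e-1$, the poset $\mathcal H(n)$ is a point. They also showed that $q\,h_q(n-1)/h_q(n)$ is the Morier-Genoud–Ovsienko $q$-deformation [12] of the $n$th Calkin–Wilf rational $h(n-1)/h(n)$.

**Chain decompositions.** McConville, Sagan and Smyth [11, Conjecture 1.5] conjectured that every $L(w)$ has a chain decomposition with all offsets in $\{0\}$, in $\{0,1\}$, or in $\{0,-1\}$, according to an explicit rule. They proved this in three cases:

- fences with at most three runs;
- the "$d$-divided" fences, following Gansner [4];
- fences with one run longer than all the others together, when the others have total length at most five.

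Kantarcı Oğuz and Ravichandran [6] proved the numerical consequence of the conjecture, that the rank sequence is unimodal and interlacing. For circular fences they proved rank symmetry, and Elizalde and Sagan [2] gave a bijective proof. Rank unimodality for circular fences outside one exceptional family is proved in [5]. These results concern the sizes of the levels. To my knowledge, the chain decomposition conjecture has remained open, as has the Sperner property for general fences.

**Other bases.** Latapy [8] proved that the unrestricted partitions of $n$ into powers of $b$ form a distributive lattice. Answering a question in [10], Frankel [3] proved distributivity when multiplicities are at most $t$, for any $t\ge b$. That paper does not identify the poset of join-irreducibles, so it gives no analogue of the fence in (1).

### 1.3 New results

Define the *sign* of a word by $\varepsilon(w)=0$ if $|w|\le1$, and
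$$\varepsilon(UmD)=1,\qquad \varepsilon(DmU)=-1,\qquad \varepsilon(UmU)=\varepsilon(DmD)=\varepsilon(m).$$
Thus $\varepsilon(w)=0$ exactly when $w$ is a palindrome.

**Theorem 1.** *For every word $w$, the lattice $L(w)$ has a chain decomposition with all offsets in $\{0,\varepsilon(w)\}$. It is strongly Sperner. It has a symmetric chain decomposition if and only if $w$ is a palindrome.*

This proves [11, Conjecture 1.5]. To compare the two statements, let $w=U^{\alpha_1}D^{\alpha_2}\cdots$ have $k\ge2$ runs. If $k$ is even, then $\varepsilon(w)=1$. If $k$ is odd and $\alpha_1\ne\alpha_k$, then $\varepsilon(w)=\operatorname{sgn}(\alpha_1-\alpha_k)$. Otherwise $\varepsilon(w)$ is the negative of the sign belonging to $(\alpha_2,\dots,\alpha_{k-1})$. This is the conjectured rule. Our proof does not use [6], so it also gives a short new proof of unimodality.

For hyperbinary partitions the decomposition is governed by the Calkin–Wilf rational. Since $\mathcal H(2m+1)\cong\mathcal H(m)$, it is enough to describe it for even $n$.

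**Theorem 2.**

(a) *For all $n\ge0$ and $k\ge1$, the maximum size of a union of $k$ antichains in $\mathcal H(n)$ is the sum of the $k$ largest coefficients of $h_q(n)$.*

(b) *Let $n\ge2$ be even, $r=h(n)$ and $s=h(n-1)$. Let $\bar s\in[1,r-1]$ be the inverse of $s$ modulo $r$. Then $\mathcal H(n)$ has a chain decomposition in which the non-symmetric chains all have offset $\operatorname{sgn}(\bar s-s)$ and together contain exactly $|\bar s-s|$ partitions. A symmetric chain decomposition exists if and only if $s^2\equiv1\pmod r$.*

The congruence $s^2\equiv 1\pmod r$ was known to characterize symmetry of the rank polynomial [7]. Modular inverses also appear in Lasker's formulas for derivatives of $q$-rationals [9].

Next we generalize (1). Fix integers $t_i\ge b_i\ge2$ for $i\ge0$, and put
$$B_i=b_0b_1\cdots b_{i-1},\qquad T_i=\sum_{j<i}t_jB_j,\qquad E_i=T_i-B_i .$$
Let $\mathcal H_{\mathbf b,\mathbf t}(n)$ be the refinement poset of partitions of $n$ into parts $B_0=1,B_1,B_2,\dots$ in which $B_i$ occurs at most $t_i$ times. Taking the $t_i$ large gives unrestricted multiplicities. Define
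$$P(n)=\bigl\{\,[x,x+E_i]\ :\ i\ge1,\ \ x\text{ a positive multiple of }B_i,\ \ n\in[x,x+E_i]\,\bigr\},$$
ordered by $[x,y]\le[x',y']$ if $x\le x'$ and $y\le y'$.

**Theorem 3.** *Let $S_i(\lambda)$ be the sum of the parts of $\lambda$ that are at least $B_i$. The map*
$$\Phi(\lambda)=\{[x,x+E_i]\in P(n): x\le S_i(\lambda)\}$$
*is an isomorphism $\mathcal H_{\mathbf b,\mathbf t}(n)\to J(P(n))$. In particular, the poset of join-irreducibles has order dimension at most two.*

The case $b_i=t_i=2$ is (1). Constant sequences give Frankel's lattices, which are the chip-firing generalization proposed by Stanley in [10, §5.4].

Finally, a cyclic word $w$ of length $N$ containing both letters defines a *circular fence* by the same rule as before, with $x_{N+1}=x_1$. Let $L^\circ(w)$ be its lattice of ideals.

**Theorem 4.** *The lattice $L^\circ(w)$ has a symmetric chain decomposition if and only if the cyclic sequence of run lengths of $w$ is not of the form $(1,k,1,k)$ with $k\ge1$.*

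## 2. The splitting lemma

Identify ideals with their indicator vectors. Then $L(w)$ consists of the $z\in\{0,1\}^N$ such that
$$z_i\ge z_{i+1}\ \text{ if } w_i=U,\qquad z_i\le z_{i+1}\ \text{ if } w_i=D.$$
The order is componentwise and the rank is $|z|=\sum z_i$. The same description, with indices modulo $N$, defines $L^\circ(w)$ for any cyclic word.

We use the classical symmetric chain decomposition of a rectangle $[0,m]\times[0,l]$ from [1]. Its chains are the hooks
$$(0,c)<\dots<(m-c,c)<\dots<(m-c,l),\qquad 0\le c\le\min(m,l).\tag{2}$$
The point $(x,y)$ lies on the hook $c=\min(y,m-x)$. Hook $c$ runs from rank $c$ to rank $m+l-c$.

From now on $\{X,Y\}=\{U,D\}$.

**Lemma 5 (splitting).** *Let $a\ge1$, let $u,v$ be possibly empty words, and put*
$$w=u\,XY^aX\,v,\qquad w'=u\,X^{a+2}\,v,\qquad w''=u\,Y\,v .$$
*Then $L(w)$ is the disjoint union of two subposets $\mathcal A$ and $\mathcal B$ with rank-preserving isomorphisms*
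$$\mathcal A\cong L(w'),\qquad \mathcal B\cong L(w'')\times[1,a],$$
*where $(z,k)$ has rank $|z|+k$. Both isomorphisms preserve the first and last coordinates of the indicator vector. The same decomposition holds for $L^\circ$, with the words read cyclically, if $uv$ is nonempty.*

*Proof.* Reading a fence from right to left reverses its word and exchanges $U$ with $D$. So we may assume $X=U$ and $Y=D$.

The factor $UD^aU$ imposes inequalities
$$y\ \ge\ p_0\le p_1\le\dots\le p_a\ \ge\ y'$$
on $a+3$ consecutive coordinates. The monotone vector $(p_0,\dots,p_a)$ is determined by its sum $k\in[0,a+1]$, and these vectors form a chain ordered by $k$. The two outer inequalities say that $y'\le k\le a+y$.

Let $\omega$ be the vector of all coordinates other than $p_0,\dots,p_a$; it includes $y$ and $y'$. Then $L(w)$ is the set of pairs $(\omega,k)$, in the product order, such that $\omega$ satisfies the inequalities from $u$ and $v$, and $y'\le k\le a+y$. Divide these pairs as follows.

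| $(y,y')$ | allowed $k$ | $k$ in $\mathcal A$ | $k$ in $\mathcal B$ |
|---|---|---|---|
| $(0,0)$ | $[0,a]$ | $\{0\}$ | $[1,a]$ |
| $(0,1)$ | $[1,a]$ | none | $[1,a]$ |
| $(1,1)$ | $[1,a+1]$ | $\{a+1\}$ | $[1,a]$ |
| $(1,0)$ | $[0,a+1]$ | $[0,a+1]$ | none |

The third column lists exactly the sums of the $0/1$ vectors satisfying $y\ge p'_0\ge\dots\ge p'_a\ge y'$. These are the inequalities imposed by $U^{a+2}$, so $\mathcal A\cong L(w')$.

The fourth column says that $y\le y'$ and that $k\in[1,a]$ is arbitrary. The inequality $y\le y'$ is the one imposed by a single letter $D$, so $\mathcal B\cong L(w'')\times[1,a]$.

Both maps keep $\omega$ and $k$, so they preserve rank and the end coordinates. In the cyclic case $y$ and $y'$ are distinct coordinates because $uv$ is nonempty, and the proof is unchanged. ∎

For the rank polynomials $f_w$, the lemma gives the subtraction-free recurrence $f_w=f_{w'}+(q+\dots+q^a)f_{w''}$.

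**Lemma 6.** *In Lemma 5, suppose that $L(w')$ and $L(w'')$ have chain decompositions with sets of offsets $O'$ and $O''$. Then $L(w)$ has a chain decomposition with set of offsets $O'\cup O''$. The same holds for $L^\circ$.*

*Proof.* Let $L(w)$ have rank $N$. Then $L(w')$ also has rank $N$, so its chains transfer to $\mathcal A$ with the same offsets.

The lattice $L(w'')$ has rank $N''=N-a-1$. Let $C$ be one of its chains, running from rank $i$ to rank $j$. The rectangle $C\times[1,a]\subseteq\mathcal B$ runs from rank $i+1$ to rank $j+a$. By (2), it splits into saturated chains whose end ranks add up to $i+j+a+1$. Each of these has offset
$$N-(i+j+a+1)=N''-i-j,$$
which is the offset of $C$. ∎

## 3. Proof of Theorem 1

An arbitrary splitting may produce a word of the opposite sign, so the factor must be chosen with care. Call an occurrence of a factor $XY^aX$ in $w$ *safe* if one of $\varepsilon(w')$, $\varepsilon(w'')$ equals $\varepsilon(w)$ and the other lies in $\{0,\varepsilon(w)\}$.

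**Lemma 7.** *Every word with at least three runs has a safe factor.*

*Proof.* Use induction on the length. Let $m$ be $w$ with its first and last letters removed.

Suppose $m$ has at least three runs. By induction it has a safe factor, which gives words $m'$ and $m''$. Use the same factor in $w$. If the end letters of $w$ differ, they determine the sign, so $\varepsilon(w')=\varepsilon(w'')=\varepsilon(w)$. If they agree, then $w,w',w''$ have the same signs as $m,m',m''$ respectively. In both cases the factor is safe in $w$.

Now suppose $m$ has at most two runs. Then either $w$ has three runs, or it has four runs of which the first and last have length one.

* If $w=X^iY^aX^j$, take $w'=X^{i+a+j}$ and $w''=X^{i-1}YX^{j-1}$. Then $\varepsilon(w')=0$. Both $w$ and $w''$ have sign $\operatorname{sgn}(i-j)$ if $X=U$, and $\operatorname{sgn}(j-i)$ if $X=D$.
* If $w=XY^aX^cY$, take $w'=X^{a+c+1}Y$ and $w''=YX^{c-1}Y$. Then $\varepsilon(w')=\varepsilon(w)$, and $w''$ is a palindrome. ∎

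*Proof of Theorem 1.* We show that $L(w)$ has a chain decomposition whose set of offsets is exactly $\{0,\varepsilon(w)\}$. Use induction on the length of $w$ and, for fixed length, on the number of runs.

The base cases are as in [11]. If $w$ has at most one run, then $L(w)$ is a single symmetric chain. If $w=U^iD^j$ with $i,j\ge1$, then $L(w)$ is $[0,i]\times[0,j]$ with a new maximum added. There are at least two hooks (2), and each has offset $1$ in $L(w)$. Appending the maximum to the longest hook makes that hook symmetric. The case $w=D^iU^j$ is dual.

If $w$ has at least three runs, split it at a safe factor. The word $w''$ is shorter than $w$, and $w'$ has the same length as $w$ and two fewer runs. The induction hypothesis and Lemma 6 give the required decomposition.

For the strong Sperner property, choose $\epsilon\in\{1,-1\}$ so that all offsets lie in $\{0,\epsilon\}$. For each $k\in[1,N+1]$ there is exactly one interval $K_k=[i,j]$ of $k$ integers with $N-i-j\in\{0,\epsilon\}$. These intervals are nested:
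$$K_1\subset K_2\subset\dots\subset K_{N+1}=[0,N].$$
A chain $C$ of the decomposition occupies the ranks in $K_{|C|}$. So the $k$ levels indexed by $K_k$ meet $C$ in exactly $\min(k,|C|)$ elements. Any union of $k$ antichains meets $C$ in at most that many elements. Summing over $C$ shows that $L(w)$ is strongly Sperner.

Finally, put $\Delta(w)=\sum_{z\in L(w)}(N-2|z|)$. For every chain decomposition,
$$\Delta(w)=\sum_C|C|\cdot\operatorname{offset}(C).\tag{3}$$
If $w$ is a palindrome, our decomposition is symmetric. If it is not, our decomposition shows that $\Delta(w)\ne0$, and then (3) rules out any symmetric chain decomposition. ∎

## 4. Proof of Theorem 3

The coordinates $S_i$ are rescaled versions of the partial sums in [10] and are closely related to the shot vectors in [8].

**Step 1: refinement is the componentwise order.** The multiplicity of $B_i$ in a partition is $(S_i-S_{i+1})/B_i$. Hence $\mathcal H_{\mathbf b,\mathbf t}(n)$ is in bijection with the sequences $(S_i)_{i\ge0}$ in which $S_0=n$, each $S_i$ is a nonnegative multiple of $B_i$, and
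$$0\le S_i-S_{i+1}\le t_iB_i\qquad(i\ge0).\tag{4}$$

We claim that $\mu\le\lambda$ if and only if $S_i(\mu)\le S_i(\lambda)$ for all $i$. We prove this for all partitions of $n$ into the parts $B_i$, with no bound on multiplicities.

If $\mu\le\lambda$, then every part of $\mu$ of size at least $B_i$ comes from a part of $\lambda$ of size at least $B_i$. This gives the inequalities.

Conversely, suppose the inequalities hold and $\mu\neq\lambda$. Take the largest $i$ with $S_i(\mu)<S_i(\lambda)$. Then $i\ge1$ and
$$S_i(\lambda)>S_i(\mu)\ge S_{i+1}(\mu)=S_{i+1}(\lambda),$$
so $\lambda$ has a part $B_i$. Split it into $b_{i-1}$ parts equal to $B_{i-1}$. This lowers $S_i(\lambda)$ by $B_i$ and changes no other coordinate, so the inequalities still hold. After finitely many such steps we reach $\mu$. Hence $\mu\le\lambda$.

**Step 2: condition (4) describes order ideals.** We have $E_0=-1$ and
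$$E_{i+1}-E_i=(t_i-b_i+1)B_i>0.$$
Let $Q$ be the set of all pairs $(x,i)$ with $i\ge0$ and $x\in B_i\mathbb Z$. Put
$$(x,i)\le(x',j)\iff x\le x'\ \text{ and }\ x+E_i\le x'+E_j .$$
This is a partial order because the $E_i$ are distinct. We regard $P(n)$ as a subposet of $Q$ by identifying $[x,x+E_i]$ with $(x,i)$.

For any sequence with $S_i\in B_i\mathbb Z$, let $Q_S=\{(x,i)\in Q:x\le S_i\}$. We claim that $Q_S$ is an ideal of $Q$ if and only if (4) holds.

The set $Q_S$ fails to be an ideal exactly when $(S_i+B_i,i)\le(S_j,j)$ for some $i,j$, that is, when
$$S_i+B_i\le S_j\quad\text{and}\quad S_i+T_i\le S_j+T_j-B_j.\tag{5}$$
If (4) holds, then $S_i$ is weakly decreasing and $S_i+T_i$ is weakly increasing in $i$. The first inequality in (5) then forces $i>j$ and the second forces $i<j$. So $Q_S$ is an ideal.

If (4) fails at $i$, there are two cases. In each we use that $B_i$ divides $S_i-S_{i+1}$.

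* If $S_{i+1}\ge S_i+B_i$, then $(S_i+B_i,i)\le(S_{i+1},i+1)$, since $E_i<E_{i+1}$.
* If $S_i\ge S_{i+1}+(t_i+1)B_i$, then $S_{i+1}+B_{i+1}\le S_i$ and $S_{i+1}+T_{i+1}\le S_i+T_i-B_i$. This is (5) for the pair of indices $(i+1,i)$.

In both cases $Q_S$ is not an ideal, which proves the claim.

**Step 3: boundary conditions.** Let
$$Q^-=\{(x,i): x\le0\ \text{ or }\ x+E_i<n\},\qquad Q^+=\{(x,i):x>n\}.$$
Then $Q^-$ is an ideal and $Q^+$ is an upper set. They are disjoint because $E_i\ge-1$, and the complement of their union is $P(n)$. Therefore intersection with $P(n)$ is an isomorphism from
$$\mathcal I=\{I\text{ an ideal of }Q:\ Q^-\subseteq I,\ \ I\cap Q^+=\emptyset\}$$
onto $J(P(n))$. Its inverse is union with $Q^-$.

Each $I\in\mathcal I$ equals $Q_S$ for a unique sequence $S$, and $0\le S_i\le n$ for all $i$. Since $(n,0)\in Q^-$, we have $S_0=n$. By Step 2, $S$ satisfies (4), so it is the sequence of a partition in $\mathcal H_{\mathbf b,\mathbf t}(n)$.

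Conversely, let $S$ be the sequence of such a partition. Then $Q_S$ is an ideal, and it avoids $Q^+$ because $S_i\le n$. If $(x,i)\notin Q_S$, then $x\ge S_i+B_i>0$ and
$$x+E_i\ge S_i+T_i\ge S_0+T_0=n.$$
So $(x,i)\notin Q^-$, and hence $Q_S\in\mathcal I$.

Thus $\lambda\mapsto Q_{S(\lambda)}$ is a bijection onto $\mathcal I$, and it is an order isomorphism by Step 1. Intersecting with $P(n)$ gives $\Phi$. The dimension statement holds because $P(n)$ is a subposet of $\mathbb Z^2$. ∎

The number of parts is
$$\ell(\lambda)=\sum_{i\ge0}\frac{S_i-S_{i+1}}{B_i}=n-\sum_{i\ge1}(b_{i-1}-1)\frac{S_i}{B_i}.$$
Adding one element to $\Phi(\lambda)$ raises one $S_i$ by $B_i$. So for a constant base $b$,
$$\ell(\lambda)=\ell_{\max}-(b-1)\,|\Phi(\lambda)|,\tag{6}$$
where $\ell_{\max}$ is the number of parts of the finest partition.

**Example.** For $b_i=2$, $t_i=3$ and $n=16$, we have $E_i=2^{i+1}-3$. The poset $P(16)$ consists of the chain
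$$[12,17]<[16,17]<[16,21]<[16,29]<[16,45]$$
and one more element $[8,21]$, covered by $[16,21]$. It is not a fence. Its nine ideals correspond to the nine partitions of $16$ into powers of $2$, each used at most three times.

## 5. Hyperbinary partitions

We first recover (1) from Theorem 3. For $b_i=t_i=2$ we have $E_i=2^i-2$. The only possible element of $P(n)$ with index $i$ is the interval $p_i$ with left end $2^i\lfloor n/2^i\rfloor$. It belongs to $P(n)$ exactly when $n\ge2^i$ and $n\not\equiv-1\pmod{2^i}$. If $n$ has binary expansion $1w01^e$ with $|w|=N-1$, this means $e+1\le i\le e+N$.

If the digit of $2^i$ in $n$ is $0$, then $p_i$ and $p_{i+1}$ share their left end and $p_i<p_{i+1}$. If the digit is $1$, they share their right end and $p_i>p_{i+1}$. In particular the intervals are nested. Two nested intervals are comparable only if they share an end, and then all the intervals between them share it too. Hence $P(n)=F(w)$, with $x_k=p_{e+N+1-k}$.

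*Proof of Theorem 2.* By (6), the coefficients of $h_q(n)$ are the sizes of the rank levels of $\mathcal H(n)$. So (a) follows from (1) and Theorem 1.

For (b), write $n=1w0$ in binary. For $i,j\in\{0,1\}$, let $m_{ij}$ count the $z\in L(w)$ with $z_1=i$ and $z_N=j$. The matrix $(m_{ij})$ is obtained from $w$ by substituting
$$U\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad D\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix}$$
and multiplying. Hence $m_{00}m_{11}-m_{01}m_{10}=1$, and $r$ is the sum of the four entries.

Here $x_N=[n,n]$, so $z_N=0$ exactly when the partition has two parts equal to $1$. Deleting one of these parts is a bijection from such partitions onto $\mathcal H(n-1)$. So $s=m_{00}+m_{10}$. The determinant identity gives
$$(m_{00}+m_{10})(m_{10}+m_{11})=m_{10}\,r+1 .$$
Since $0<m_{10}+m_{11}<r$, it follows that $\bar s=m_{10}+m_{11}$. Therefore $\bar s-s=m_{11}-m_{00}$.

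We claim that $m_{11}-m_{00}=\Delta(w)$ for every word $w$. Both sides satisfy the recurrence
$$g(w)=g(w')+a\,g(w'')$$
under any splitting. For the left side, this holds because Lemma 5 preserves the end coordinates. For the right side, it follows from Lemma 5 and $\sum_{k=1}^a(a+1-2k)=0$.

So it suffices to check words with at most two runs. With at most one run, both sides vanish. For $w=U^iD^j$ we have $m_{00}=1$ and $m_{11}=ij+1$. The chains of offset $1$ constructed in Section 3 contain $(i+1)(j+1)-(i+j+1)=ij$ elements, so $\Delta(w)=ij$ by (3). The case $D^iU^j$ is dual. This proves the claim.

Hence $\Delta(w)=\bar s-s$. Applying (3) to the decomposition of Theorem 1 gives
$$\bar s-s=\varepsilon(w)\cdot\#\{\text{elements on non-symmetric chains}\},$$
which is the first assertion of (b). If $\bar s=s$, this decomposition is symmetric. If $\bar s\ne s$, then (3) shows that no decomposition is symmetric. ∎

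**Example.** For $n=42=101010_2$ we have $w=DUDU$, $r=13$, $s=8$ and $\bar s=5$. The safe splitting gives $w'=D^3U$ and $w''=UU$. Writing each partition by its multiplicities of $32,16,8,4,2,1$, we obtain the chains
$$012122<012202<020202<021002<101002<101010,$$
$$020122<100122<100202<100210,$$
$$012210<020210<021010 .$$
The first two are symmetric. The third has offset $-1$ and contains $|\bar s-s|=3$ partitions.

**Remark.** Chain decompositions as in Theorem 1 do not exist for all the lattices of Theorem 3, because such a decomposition forces rank unimodality. Take $b_i=2$ and $t_i=n=30$. The partitions with $k$ parts correspond to the nonnegative integer solutions of
$$d_1+3d_2+7d_3+15d_4=30-k,\qquad d_1+d_2+d_3+d_4\le k.$$
For $k=9,10,11$ there are $11,10,11$ solutions, so this lattice is not rank unimodal.

## 6. Proof of Theorem 4

Exchanging $U$ and $D$ dualizes $L^\circ(w)$. Reversing the word and also exchanging the letters gives an isomorphic lattice. So the existence of a symmetric chain decomposition depends only on the cyclic sequence of run lengths, up to rotation and reversal. We denote cyclic words by these sequences.

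For $(1,k,1,k)$ the lattice is $[0,k+1]^2$ with the corners $(0,k+1)$ and $(k+1,0)$ removed. Its three middle levels have sizes $k+1,k,k+1$, so it has no symmetric chain decomposition. This obstruction was noted in [6].

Call a cyclic word *good* if it contains both letters and is not of the form $(1,k,1,k)$. We show that the lattice of every good word has a symmetric chain decomposition, by induction on the length and then on the number of runs.

For two runs $(i,j)$, the lattice is $[0,i-1]\times[0,j-1]$ with a new minimum and a new maximum added. Extend the longest hook of (2) at both ends.

By Lemma 6, it remains to show that every good word with at least four runs has a splitting in which $w'$ and $w''$ are both good. Splitting the run $a$ in $(\dots,x,a,y,\dots)$ gives
$$w'=(\dots,x+a+y,\dots),\qquad w''=(\dots,x-1,1,y-1,\dots),$$
where a run of length zero disappears and its neighbours merge. Note that opposite entries of $(1,k,1,k)$ are equal.

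**Four runs.** Write $w=(x,a,y,c)$ and split $a$. Then $w'$ has two runs, so it is good, and $w''=(x-1,1,y-1,c)$.

If some pair of opposite entries of $w$ is unequal, arrange that $x\ne y$. Then $w''$ has either two runs, or four runs with an unequal opposite pair. So it is good.

Otherwise $w=(x,c,x,c)$, with $x,c\ge2$ because $w$ is good. Then $w''=(x-1,1,x-1,c)$ is good because $c\ne1$.

**Six runs.** Write $w=(x,a,y,c,d,e)$ with $a$ a largest entry, and split $a$. Then $w'=(x+a+y,c,d,e)$ is good because $x+a+y>d$. The word $w''$ has six runs if $x,y\ge2$ and two runs if $x=y=1$, and it is good in both cases.

Up to reversal, the remaining case is $x=1<y$, where $w''=(e+1,y-1,c,d)$. This is good unless $c=e+1$ and $y-1=d=1$, that is, unless
$$w=(1,a,2,e+1,1,e).$$
For this word, split the last run instead. The results are $(e+2,a,2,e+1)$, which is good because $e+2\neq2$, and a word with two runs.

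**At least eight runs.** Every splitting gives a word $w'$ with at least six runs, which is good. If some run has length at least two, split a neighbouring run; then $w''$ also has at least six runs. If all runs have length one, then $w''=(3,1,\dots,1)$ has at least four runs and is good. ∎
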